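\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}{\endinnerrestated}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\newcommand{\ddt}{\tfrac{d}{dt}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A Lyapunov function for the pitchfork bifurcations\\
in the Kuramoto--Sivashinsky PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without computer assistance, of the theorems of Kubica,
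Zgliczy\'nski and Kalita on pitchfork bifurcations and heteroclinic connections
in the odd periodic Kuramoto--Sivashinsky equation. From a nonzero fixed point
we build an explicit Lyapunov function on the whole phase space. It determines
all bounded full solutions for $\mu\in[0.75,1.05]$. A rescaling and a linear
estimate then give the second bifurcation, on the range $[0.2498,0.26]$.
\end{abstract}

\section*{Introduction}

To describe a pitchfork bifurcation completely, one has to find the new fixed
points, prove that they are hyperbolic, connect the old fixed point to them,
and exclude all other invariant sets. We show that for the
Kuramoto--Sivashinsky (KS) equation this can be done by hand, on explicit
ranges of the parameter.

The equation is
\begin{equation}\label{eq_ks}
u_t=F(u):=Lu+(u^2)_x,\qquad Lu:=-\mu u_{xxxx}-u_{xx},\qquad \mu>0,
\end{equation}
where $u$ is odd and $2\pi$-periodic in $x$. With $u=\sum_{k\ge1}a_ke_k$ and
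$e_k=-2\sin kx$, it reads
\begin{equation}\label{eq_modes}
\dot a_k=\lambda_ka_k-k\sum_{i=1}^{k-1}a_ia_{k-i}+2k\sum_{i\ge1}a_ia_{i+k},
\qquad \lambda_k=k^2(1-\mu k^2).
\end{equation}
It commutes with the shift $\sigma u(x)=u(x+\pi)$, which multiplies $a_k$ by
$(-1)^k$.

Kubica, Zgliczy\'nski and Kalita \cite{KZK} proved that a pitchfork bifurcation,
in the complete sense recalled in Definition~\ref{def_pitchfork}, occurs on
some interval around $\mu=1$ (their Theorem~4.9). With computer assistance they
obtained the range $[0.99,1.01]$ (Theorem~D.1), a second bifurcation on
$[0.2498,0.26]$ (Theorem~D.2), and a connection from zero to an attracting
fixed point for $\mu=0.99$ and $\mu=0.75$ (Theorem~6.2). Their proofs use
normal forms, self-consistent bounds, cone conditions and rigorous integration.
All four results are contained in the following two theorems.

\begin{restated}{\ref{thm_first}}
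The KS equation undergoes a pitchfork bifurcation on $[0.75,1.05]$. On this
range the description is global.
\begin{enumerate}
\item[(i)] The origin is hyperbolic for $\mu\ne1$.
\item[(ii)] For $\mu\ge1$ the origin is stable, attracts every solution, and is
the only bounded full solution.
\item[(iii)] For $\mu<1$ there are exactly two nonzero fixed points $p_\pm$.
Both are hyperbolic and attracting. Every solution converges to a fixed point.
Up to time translation there are exactly two nonconstant bounded full
solutions, one from $0$ to $p_+$ and one from $0$ to $p_-$.
\end{enumerate}
\end{restated}

\begin{restated}{\ref{thm_second}}
The KS equation undergoes a pitchfork bifurcation on $[0.2498,0.26]$.
\end{restated}

In particular the connections exist for all $\mu$ between $0.75$ and $0.99$,
as was expected in \cite{KZK}.

Here is the idea. Let $p\ne0$ be a fixed point and write $u=\theta p+g$ with
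$g\perp p$. Integration by parts gives, for $\theta\ge0$, the exact identity
\begin{equation}\label{eq_idea}
\frac{d}{dt}\Big[\tfrac12\norm u^2-2\norm p^2\big(\theta-\log(1+\theta)\big)\Big]
=\ip{Lg}{g}+\frac{2\theta}{1+\theta}\,\ip{p_xg}{g}.
\end{equation}
For $0.75\le\mu<1$ the first term on the right is at most
$-\frac{31}{4}\norm g^2$. The rough bound $\norm{p_x}_\infty\le\frac72$ is
therefore enough to make the bracket decrease. We never need to locate $p$,
to change coordinates, or to follow an orbit.

Sections~\ref{sec_hyp} and~\ref{sec_def} recall the definitions of \cite{KZK}.
Section~\ref{sec_first} proves Theorem~\ref{thm_first}.
Section~\ref{sec_second} deduces Theorem~\ref{thm_second} from it, by showing
that the odd modes vanish on the invariant set. The textbook results which we
use are stated in Appendix~\ref{app}. No result of \cite{KZK} is used.

Let us mention related work and the origin of the tools. Near $\mu=1$, on an
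unspecified interval, the local picture also follows from center manifold
theory, see \cite{Hen,MW}. The fixed points and their stability were determined
with computer assistance in \cite{AK}. Nonzero fixed points were obtained by
degree theory, on a larger range than ours, in \cite{CGS}. The shifted energy
in Lemma~\ref{lem_ball} is the device of \cite{NST}; see also the two-mode
model in \cite{Goo}. Lemma~\ref{lem_fan} is a case of Ky Fan's inequality
\cite{Fan}, and the small cross term in Lemma~\ref{lem_sink} is the usual one
from the theory of damped oscillations. The perturbed cones in
Lemma~\ref{lem_hyp} and the rescaling in Section~\ref{sec_second} appear in
\cite{KZK}. Functionals depending on the energy and finitely many modes were
found by computer in \cite{GF} to bound the mean energy in the KS equation, and
gradient-like behavior of the Lorenz system is studied in \cite{Par}. We have
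not seen \eqref{eq_idea} elsewhere, although its logarithm recalls Volterra's
function for the predator--prey system.

\section{Cone conditions and hyperbolicity}\label{sec_hyp}

For $2\pi$-periodic functions put $\ip fg=\frac1{4\pi}\int_0^{2\pi}fg\,dx$ and
$\norm f^2=\ip ff$. The phase space $H$ consists of the odd functions of finite
norm. The $e_k$ form an orthonormal basis of $H$, and
$\norm u_\infty\le2\sum\abs{a_k}$. We write $P_n$ for the orthogonal projection
onto the span of $e_1,\dots,e_n$, with $P_0=0$, and $P_n^\perp=I-P_n$. The
letter $C$ denotes constants whose values do not matter.

Equation \eqref{eq_ks} generates a semiflow $\varphi_\mu$ on $H$. Its solutions
are smooth for $t>0$ (see (A1) in Appendix~\ref{app}), which justifies the
computations below. Since $\ip{(u^2)_x}{u}=0$, we have
\begin{equation}\label{eq_energy}
\tfrac12\ddt\norm u^2=\ip{F(u)}{u}=\ip{Lu}{u}=\sum_k\lambda_ka_k^2 .
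\end{equation}

A \emph{cone form with $n$ unstable directions} is a form
$\Q(h)=\alpha(P_nh)-\beta(P_n^\perp h)$, where $\alpha$ and $\beta$ are
continuous positive definite quadratic forms. Hyperbolicity is understood as in
\cite[Section~1]{KZK}.

\begin{definition}\label{def_hyp}
A fixed point $p$ is \emph{hyperbolic} if there are a cone form $\Q$, a
neighborhood $N$ of $p$, and $A,B,\omega>0$ with the following property. For
every solution $p+h$ which stays in $N$ on $[0,t]$,
\begin{align*}
\Q(h(0))>0&\ \Longrightarrow\ \Q(h(t))>0\ \text{ and }\
 \norm{P_nh(t)}\ge Ae^{\omega t}\norm{P_nh(0)},\\
\Q(h(t))\le0&\ \Longrightarrow\ \Q(h(0))\le0\ \text{ and }\
 \norm{P_n^\perp h(t)}\le Be^{-\omega t}\norm{P_n^\perp h(0)}.
\end{align*}
For $n=0$ this says that $p$ is exponentially attracting.
\end{definition}

We call $\Q$ \emph{admissible} if $\Q(h)+\norm h^2$ is a quadratic form in
finitely many scalar products $\ip{h}{\psi_j}$ with smooth $\psi_j\in H$. For
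such forms it is enough to study the linearization $Jh:=Lh+2(ph)_x$. Note that
\begin{equation}\label{eq_J}
\ip{Jh}{h}=\ip{Lh}{h}+\ip{p_xh}{h}.
\end{equation}

\begin{lemma}\label{lem_hyp}
Let $\Q$ be an admissible cone form. If $\ddt\Q(h)\ge\kappa\norm h^2$ along
$h_t=Jh$ for some $\kappa>0$, then $p$ is hyperbolic. Moreover, $J$ has no
spectrum on the imaginary axis.
\end{lemma}

\begin{proof}
The full equation is $h_t=Jh+(h^2)_x$. We have $\ip{(h^2)_x}{h}=0$ and
$\abs{\ip{(h^2)_x}{\psi}}\le\norm{\psi_x}_\infty\norm h^2$, so the nonlinear
term changes $\ddt\Q$ by $O(\norm h^3)$. For $\norm h\le1$ the same two facts
and \eqref{eq_J} give $\abs{\ddt\norm{P_nh}^2}\le C\norm h^2$ and
$\ddt\norm{P_n^\perp h}^2\le C\norm h^2$. Thus, for small $\delta>0$ and in a
small ball, the three forms
\[
\Q,\qquad \Q_+=\Q+\delta\norm{P_nh}^2,\qquad \Q_-=\Q-\delta\norm{P_n^\perp h}^2
\]
have derivatives at least $\frac\kappa2\norm h^2$. So $\Q$ is nondecreasing,
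and $\ddt\Q_\pm\ge\pm2\omega\Q_\pm$ for some $\omega>0$. In the two cases of
Definition~\ref{def_hyp} we get, respectively,
\begin{gather*}
C\norm{P_nh(t)}^2\ge\Q_+(h(t))\ge e^{2\omega t}\Q_+(h(0))
 \ge\delta e^{2\omega t}\norm{P_nh(0)}^2,\\
\delta\norm{P_n^\perp h(t)}^2\le-\Q_-(h(t))\le-e^{-2\omega t}\Q_-(h(0))
 \le Ce^{-2\omega t}\norm{P_n^\perp h(0)}^2 .
\end{gather*}
Finally, $J$ has compact resolvent. An eigenvalue on the imaginary axis would
give a nonzero periodic or constant solution of $h_t=Jh$, along which $\Q$
cannot strictly increase.
\end{proof}

\begin{cor}\label{cor_origin}
If no $\lambda_k$ vanishes, then the origin is hyperbolic.
\end{cor}

\begin{proof}
The form $\sum_k\sgn(\lambda_k)a_k^2$ has derivative
$2\sum_k\abs{\lambda_k}a_k^2$ along $u_t=Lu$.
\end{proof}

\section{Pitchfork bifurcation}\label{sec_def}

A \emph{full solution} is a solution defined for all $t\in\mathbb R$. The
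\emph{maximal invariant set} in $R\subset H$ is the union of the full solutions
which stay in $R$. The next two definitions follow
\cite[Sections~1 and~2]{KZK}.

\begin{definition}
Let $D$ be a closed ball about $0$ in $P_nH$ and let $T\subset P_n^\perp H$ be
compact. Put $R=D\oplus T$ and $R^\varepsilon=(1+\varepsilon)D\oplus T$. The
set $R$ is an \emph{isolating cuboid} if for some $\varepsilon,t_0>0$
\[
\varphi_\mu(t,R)\subset R^\varepsilon,\qquad
\varphi_\mu(t,R^\varepsilon\setminus R)\cap R=\emptyset
\qquad\text{for }0<t\le t_0 .
\]
For $n=0$ this is a compact forward-invariant set.
\end{definition}

\begin{definition}\label{def_pitchfork}
The equation undergoes a \emph{pitchfork bifurcation} on an interval $I$, at an
interior point $\mu_b$, if one set $R$ is an isolating cuboid for all
$\mu\in I$ and the following hold for $\mu\in I$.
\begin{itemize}
\item[(P1)] The origin lies in $R$ and is hyperbolic for $\mu\ne\mu_b$.
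\item[(P2)] For $\mu\ge\mu_b$ the maximal invariant set in $R$ is $\{0\}$.
\item[(P3)] For $\mu<\mu_b$ it consists of the origin, two other hyperbolic
fixed points, and a heteroclinic connection from the origin to each of them.
\end{itemize}
\end{definition}

\section{Proof of the bifurcation at $\mu=1$}\label{sec_first}

\subsection{A priori bounds and a nonzero fixed point}

\begin{lemma}[\textbf{Step I -- a trapping ball}]\label{lem_ball}
Let $\mu\in[0.75,1.05]$, $0<c\le\frac14$ and $c\ge1-\mu$. Then
$G=\norm{u+ce_2}^2$ satisfies
\begin{equation}\label{eq_ball}
\dot G\le-1.8\,c\,G+7c^2 .
\end{equation}
Consequently all solutions are bounded for $t\ge0$, and the ball
$B_c=\{G\le4c\}$ is forward-invariant and contains every bounded full solution.
\end{lemma}

\begin{proof}
Put $b=-\lambda_2\in[8,12.8]$. By \eqref{eq_energy} and \eqref{eq_modes},
\[
\tfrac12\dot G=\sum_k\lambda_ka_k^2+c\Big(-ba_2-2a_1^2+4\sum_{i\ge1}a_ia_{i+2}\Big).
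\]
Using $4a_ia_{i+2}\le0.1a_i^2+40a_{i+2}^2$, we obtain
\[
\tfrac12\dot G+0.9\,cG\le(\lambda_1-c)a_1^2+\sum_{k\ge3}(\lambda_k+41c)a_k^2
-(b-c)a_2^2-(b-1.8c)\,ca_2+0.9c^3 .
\]
The first two terms are nonpositive, because $\lambda_1\le c$ and
$\lambda_k\le-51$ for $k\ge3$. The rest is at most
$(b-c)(c\abs{a_2}-a_2^2)+0.9c^3\le\frac14bc^2+0.9c^3\le3.5c^2$. This proves
\eqref{eq_ball}. The other claims follow from Gronwall's inequality, since
$7/1.8<4$.
\end{proof}

\begin{lemma}[\textbf{Step II -- a nonzero fixed point}]\label{lem_p}
For $\mu\in[0.75,1)$ there is a fixed point $p$ with $\ip{p}{e_1}\ne0$ and
$\norm{p_x}_\infty\le\frac72$.
\end{lemma}

\begin{proof}
Fixed points are the solutions of
$u=K_\mu(u):=(\mu\partial_x^4)^{-1}\big({-u_{xx}}+(u^2)_x\big)$. Since
$\abs{\ip{(u^2)_x}{e_k}}\le2k\norm u^2$, the map $K_\mu$ is a continuous
quadratic polynomial from $H$ to the Sobolev space $H^2$. So it is compact on
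$H$, and the solutions are smooth by bootstrapping. For $\mu\in[0.75,1.05]$
they lie in $B_{1/4}\subset\{\norm u<2\}$. Hence the Leray--Schauder degree of
$I-K_\mu$ on $\{\norm u<2\}$ does not depend on $\mu$ in this range.

The eigenvalues of $DK_\mu(0)$ are $1/(\mu k^2)$. For $\mu=1.05$ the only fixed
point is $0$, by \eqref{eq_energy}, so the degree is $1$ by (A4). If $0$ were
the only fixed point for some $\mu\in[0.75,1)$, the degree would be $-1$. So
there is a fixed point $p=\sum a_ke_k\ne0$.

As $p\in B_{1/4}$, we have $\abs{a_1}\le1$. Also $-\lambda_k\ge k^4/2$ for
$k\ge2$, so \eqref{eq_energy} gives
\[
\sum_{k\ge2}k^4a_k^2\le2\lambda_1a_1^2\le\tfrac12 .
\]
Thus $a_1\ne0$. By the Cauchy--Schwarz inequality and $\sum_{k\ge2}k^{-2}<1$,
we get $\norm{p_x}_\infty\le2\sum k\abs{a_k}\le2+\sqrt2<\frac72$.
\end{proof}

The next bound serves only to make the cuboids compact. Put
$Y(u)=\sum_{k\ge2}k^2a_k^2=\norm{u_x}^2-a_1^2$.

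\begin{lemma}\label{lem_Y}
There is $M>0$ such that $\dot Y\le M-Y$ whenever $\norm u\le2$ and
$\mu\in[0.2,1.05]$. For these $\mu$, every full solution in $\{\norm u\le2\}$
has $Y\le M$.
\end{lemma}

\begin{proof}
Let $d=\norm{u_{xxx}}$. By interpolation,
$\norm u_\infty\le C\norm{u_x}\le Cd^{1/3}$ and $\norm{u_{xx}}\le Cd^{2/3}$.
By \eqref{eq_modes}, $\abs{\dot a_1}\le C$. Therefore
\[
\dot Y+Y=-2\mu d^2+2\norm{u_{xx}}^2+2\ip{u^2}{u_{xxx}}-2a_1\dot a_1+Y
\le-0.4d^2+Cd^{4/3}+C\le M .
\]
On a bounded full solution $Y$ is bounded, by (A1), so Gronwall's inequality
gives $Y\le M$.
\end{proof}

\subsection{The Lyapunov function}

In this subsection $\mu\in[0.75,1)$. Let $p_+$ be a fixed point given by
Lemma~\ref{lem_p}, and let $p_-=\sigma p_+$. Their first coefficients have
opposite signs. For $p=p_\pm$ we have
\begin{equation}\label{eq_p}
Lp=-2pp_x\ne0,\qquad \ip{Lp}{p}=0,\qquad \norm{p_x}_\infty\le\tfrac72 .
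\end{equation}
Here $pp_x\ne0$ because $p(0)=0$ and $p\ne0$.

\begin{lemma}\label{lem_fan}
Let $f,g\in H$ be smooth and orthogonal, with $f\ne0$ and $\ip{Lf}{f}\ge0$.
Then $\ip{Lg}{g}\le-\frac{31}4\norm g^2$. In particular, for $p=p_\pm$,
\begin{equation}\label{eq_neg}
\ip{Lg}{g}+\gamma\ip{p_xg}{g}\le-\tfrac34\norm g^2
\qquad\text{if }g\perp p\text{ and }0\le\gamma\le2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\norm f=\norm g=1$. Every smooth unit vector $h$ satisfies
$\ip{Lh}{h}\le\lambda_2+(\lambda_1-\lambda_2)\ip{h}{e_1}^2$. We add these
inequalities for $f$ and $g$, and use Bessel's inequality
$\ip{f}{e_1}^2+\ip{g}{e_1}^2\le1$. This gives
$\ip{Lg}{g}\le\lambda_1+\lambda_2=5-17\mu\le-\frac{31}4$. For \eqref{eq_neg}
take $f=p$ and use \eqref{eq_p}.
\end{proof}

Let $\Phi(\theta)=2\theta-2\log(1+\theta)$ for $\theta\ge0$, and
$\Phi(\theta)=0$ for $\theta\le0$. This function is $C^1$ and nondecreasing.
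Define on $H$
\[
\theta_\pm=\frac{\ip{u}{p_\pm}}{\norm{p_\pm}^2},\qquad
V_\pm(u)=\tfrac12\norm u^2-\norm{p_\pm}^2\,\Phi(\theta_\pm),\qquad
V=\min(V_+,V_-).
\]
The function $V$ is continuous and $V\circ\sigma=V$.

\begin{lemma}[\textbf{Step III -- the Lyapunov function}]\label{lem_V}
The function $V$ is nonincreasing along solutions. If it is constant along a
solution on an open time interval, then the solution equals $0$, $p_+$ or $p_-$
on that interval. In particular there are no other fixed points.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the union of the rays $\{\theta p_\pm:\theta\ge0\}$. We show
that at each time the smaller of $V_+,V_-$ has derivative at most
$-\frac34\dist(u,\Sigma)^2$. The same bound then holds for the upper right
derivative of $V$.

Suppose first that $\theta:=\max(\theta_+,\theta_-)\ge0$. Let $p$ be the
corresponding fixed point, and write $u=\theta p+g$, so that $g\perp p$. By
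\eqref{eq_energy}, \eqref{eq_p} and $\ip{p^2}{p_x}=0$,
\begin{align*}
\ip{F(u)}{u}&=2\theta\ip{Lp}{g}+\ip{Lg}{g},\\
\ip{F(u)}{p}&=\ip{u}{Lp}-\ip{u^2}{p_x}=(1+\theta)\ip{Lp}{g}-\ip{p_xg}{g}.
\end{align*}
Put $\gamma=\Phi'(\theta)=2\theta/(1+\theta)\in[0,2)$. In the derivative which
we need, the terms with $\ip{Lp}{g}$ cancel, and \eqref{eq_neg} gives
\[
\ip{F(u)}{u}-\gamma\ip{F(u)}{p}=\ip{Lg}{g}+\gamma\ip{p_xg}{g}
\le-\tfrac34\norm g^2\le-\tfrac34\dist(u,\Sigma)^2 .
\]

Suppose now that $\theta_+,\theta_-<0$. Then the derivative is $\ip{Lu}{u}$.
Split $p_+=p_o+p_e$ into its odd and even modes. Since $-p_-=p_o-p_e$, we have
$\ip{u}{p_o+p_e}<0<\ip{u}{p_o-p_e}$. So $u$ is orthogonal to $f=p_o+sp_e\ne0$
for some $s\in(-1,1)$. As $L$ is negative on the even modes,
\[
\ip{Lf}{f}=\ip{Lp_+}{p_+}-(1-s^2)\ip{Lp_e}{p_e}\ge0 .
\]
Lemma~\ref{lem_fan} gives $\ip{Lu}{u}\le-\frac{31}4\norm u^2$, which is enough
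because $0\in\Sigma$.

Thus $V$ is nonincreasing. If it is constant on an open interval, then $u$
stays in $\Sigma$ there. Near a time at which $u\ne0$ we then have
$u=\theta(t)p$ with $\theta>0$ and a fixed $p\in\{p_+,p_-\}$. Hence
$\dot\theta p=F(\theta p)=\theta(1-\theta)Lp$. Since $Lp$ is nonzero and
orthogonal to $p$, this forces $\theta=1$. So $u$ takes values in
$\{0,p_+,p_-\}$, and by continuity it is constant.
\end{proof}

To prove hyperbolicity we use the Hessian of $V$ with a small cross term added.

\begin{lemma}[\textbf{Step IV -- hyperbolicity of the nonzero fixed points}]
\label{lem_sink}
For $p=p_\pm$ the hypothesis of Lemma~\ref{lem_hyp} holds with a negative
definite form $\Q=-\beta$. Hence $p_\pm$ are hyperbolic and attracting.
\end{lemma}

\begin{proof}
The adjoint of $J$ is $J^*\psi=L\psi-2p\psi_x$. By \eqref{eq_p},
\[
Jp=-Lp,\qquad J^*p=2Lp .
\]
Write $h=\xi p+g$ with $g\perp p$, and put $\eta=\ip{Lp}{h}=\ip{Lp}{g}$. Along
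$h_t=Jh$ we have
\[
\tfrac12\ddt\norm h^2=\xi\eta+\ip{Jg}{g},\qquad
\norm p^2\dot\xi=2\eta,\qquad
\dot\eta=-\norm{Lp}^2\xi+\ip{J^*Lp}{g}.
\]
Using \eqref{eq_J}, \eqref{eq_neg} and $\abs\eta\le C\norm g$, we obtain
\[
\ddt\big(\norm h^2-\tfrac12\norm p^2\xi^2\big)=2\ip{Jg}{g}\le-\tfrac32\norm g^2,
\qquad
\ddt(\xi\eta)\le-\tfrac12\norm{Lp}^2\xi^2+C\norm g^2 .
\]
Let $\beta(h)=\norm h^2-\frac12\norm p^2\xi^2+\varepsilon\xi\eta$. For small
$\varepsilon>0$ we have $\beta(h)\ge\frac14\norm h^2$, and
$\dot\beta\le-\kappa\norm h^2$ for some $\kappa>0$. The form $-\beta$ is
admissible.
\end{proof}

\subsection{Proof of the bifurcation}

\begin{theorem}\label{thm_first}
The KS equation undergoes a pitchfork bifurcation on $[0.75,1.05]$, at
$\mu_b=1$. Claims (i)--(iii) of the Introduction hold on this range.
\end{theorem}

\begin{proof}
Claim (i) is Corollary~\ref{cor_origin}.

Let $\mu\ge1$. By \eqref{eq_energy}, $\norm u$ is nonincreasing, so the origin
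is stable. If $\norm u$ is constant on an open interval, then $a_k=0$ there for
all $k\ge2$, and the equation $\dot a_2=-2a_1^2$ gives $u=0$. By the invariance
principle (A2) every solution tends to $0$. A bounded full solution also tends
to $0$ as $t\to-\infty$, so it vanishes. This proves (ii).

Let $\mu<1$. By Lemmas~\ref{lem_V} and~\ref{lem_sink}, the fixed points are $0$
and the hyperbolic attracting points $p_\pm$. By Lemma~\ref{lem_ball},
Lemma~\ref{lem_V} and (A2), every solution converges to one of them. Moreover,
every nonconstant bounded full solution leads from one fixed point to another
with a strictly smaller value of $V$.

By (A3), up to time translation exactly two nonzero solutions tend to $0$ as
$t\to-\infty$, and $\sigma$ exchanges them. They cannot return to $0$, so one
tends to $p_+$ and the other to $p_-$. It follows that $V(p_+)=V(p_-)<V(0)$.
Hence every nonconstant bounded full solution starts at $0$ and is one of these
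two. This proves (iii).

Finally, let $R=B_{1/4}\cap\{Y\le2M\}$. This set is compact. By
Lemmas~\ref{lem_ball} and~\ref{lem_Y}, for each $\mu\in[0.75,1.05]$ it is
forward-invariant and contains all bounded full solutions. So (i)--(iii) imply
(P1)--(P3).
\end{proof}

\section{Proof of the bifurcation with an unstable direction}\label{sec_second}

In this section $\mu\in[0.2498,0.26]$. Write $u=v+w$, where $v$ contains the
odd modes and $w$ the even ones. Write also $v=y+z$ with $y=a_1e_1$. The
equation becomes
\begin{equation}\label{eq_split}
v_t=Lv+2(wv)_x,\qquad w_t=F(w)+(v^2)_x .
\end{equation}

The subspace $\{v=0\}$ is invariant. On it, the substitution
$w(t,x)=2U(4t,2x)$ gives the KS equation for $U$ with parameter
$4\mu\in[0.9992,1.04]$. Let $\A_\mu$ be the union of the bounded full solutions
in this subspace. By Theorem~\ref{thm_first}, $\A_\mu=\{0\}$ for
$\mu\ge\frac14$. For $\mu<\frac14$ it consists of $0$, two fixed points
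$q_\pm$, and one connection from $0$ to each of them.

From now on $c=0.001$. Lemma~\ref{lem_ball} applies to $U$ with this $c$, and
$4\sqrt c+2c<\frac17$. Hence
\begin{equation}\label{eq_W}
\A_\mu\subset W:=\{w:\norm{w+2ce_4}^2\le16c\}\subset\{w:\norm w\le\tfrac17\}.
\end{equation}
It remains to study the first equation in \eqref{eq_split}, which is linear
in $v$.

\begin{lemma}[\textbf{Cones for the odd modes}]\label{lem_odd}
If $\norm w\le\frac17$, then along $v_t=Lv+2(wv)_x$ we have
\begin{itemize}
\item[(a)] $\ddt(\norm y^2-\norm z^2)\ge0.1\norm v^2$,
\item[(b)] $\ddt\norm y^2>0$ if $y\ne0$ and $\norm y\ge2\norm z$,
\item[(c)] $\ddt\norm z^2<0$ if $z\ne0$ and $\norm y\le4\norm z$.
\end{itemize}
\end{lemma}

\begin{proof}
On our range $\ip{Ly}{y}\ge0.74\norm{y_x}^2$ and
$\ip{Lz}{z}\le-1.24\norm{z_x}^2$. Since $\sum_{k\text{ odd}}k^{-2}=\pi^2/8$, we
have $\norm v_\infty\le\frac\pi{\sqrt2}\norm{v_x}\le\frac73\norm{v_x}$.
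Therefore $2\norm{wv}\le\frac23\norm{v_x}$.

For (a), we use $\norm{y_x-z_x}=\norm{v_x}\ge\norm v$ and get
\[
\tfrac12\ddt(\norm y^2-\norm z^2)=\ip{Ly}{y}-\ip{Lz}{z}-2\ip{wv}{y_x-z_x}
\ge\big(0.74-\tfrac23\big)\norm{v_x}^2 .
\]
In (b) we have $\norm v\le\frac{\sqrt5}2\norm y$ and
$\norm{y_x}_\infty=2\norm y$, so
\[
\tfrac12\ddt\norm y^2\ge0.74\norm y^2-2\norm{y_x}_\infty\norm w\norm v
\ge\big(0.74-\tfrac{2\sqrt5}7\big)\norm y^2>0 .
\]
In (c) we have $\norm{y_x}\le4\norm z\le\frac43\norm{z_x}$. Hence
$\norm{v_x}\le\frac53\norm{z_x}$ and
\[
\tfrac12\ddt\norm z^2\le-1.24\norm{z_x}^2+\tfrac23\norm{v_x}\norm{z_x}
\le\big({-1.24}+\tfrac{10}9\big)\norm{z_x}^2<0 .\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{The isolating cuboid}]\label{lem_cuboid}
Let $T=\{z+w:\norm z\le r,\ w\in W,\ Y(z+w)\le2M\}$. If $r>0$ is small, then
$R=[-2r,2r]e_1\oplus T$ is an isolating cuboid for all $\mu\in[0.2498,0.26]$,
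and $\A_\mu\subset R$.
\end{lemma}

\begin{proof}
The set $T$ is compact, and $\A_\mu\subset R$ by \eqref{eq_W} and
Lemma~\ref{lem_Y}. Let $r\le0.1$, so that $\norm u\le2$ on
$S:=[-4r,4r]e_1\oplus T$. We claim that, at smooth points of $S$, each of the
three functions defining $T$ has negative derivative when it attains its upper
bound. For $\norm z$ this is Lemma~\ref{lem_odd}(c), and for $Y$ it is
Lemma~\ref{lem_Y}. If $\norm{w+2ce_4}^2=16c$, then \eqref{eq_split} and the
rescaled inequality \eqref{eq_ball} give
\[
\ddt\norm{w+2ce_4}^2\le16(-7.2c^2+7c^2)+2\norm v_\infty\norm v\,\norm{(w+2ce_4)_x}
\le-3.2c^2+Cr,
\]
where $C$ depends only on $M$. This is negative for small $r$.

On $S$ we have $\abs{\dot a_1}\le C_0$ for some constant $C_0$. Put
$t_0=r/(2C_0)$. Consider a solution starting in $R^{1/2}=[-3r,3r]e_1\oplus T$
for which the three inequalities are strict at $t=0$. By the claim, none of
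them can become an equality while $\abs{a_1}\le4r$. So on $[0,t_0]$ the
solution stays in $S$, and $a_1$ changes by at most $r/2$. Such initial points
are dense in $R^{1/2}$, as one sees by multiplying by a number slightly less
than $1$. By continuity the conclusion holds for all initial points in
$R^{1/2}$. Thus $\varphi_\mu(t,R)\subset R^{1/2}$ for $t\le t_0$. By
Lemma~\ref{lem_odd}(b), $\abs{a_1}$ increases in $S$ while $\abs{a_1}\ge2r$.
So no point of $R^{1/2}\setminus R$ enters $R$ during this time.
\end{proof}

The cuboid may be thin in the odd modes, but our description of the dynamics
holds in a larger, explicit region.

\begin{theorem}\label{thm_second}
The KS equation undergoes a pitchfork bifurcation on $[0.2498,0.26]$, at
$\mu_b=\frac14$. Moreover, every bounded full solution with
$\norm{w(t)}\le\frac17$ for all $t$ lies in $\A_\mu$.
\end{theorem}

\begin{proof}
Along such a solution $E=\norm y^2-\norm z^2$ is bounded, and
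$\dot E\ge0.1\norm v^2\ge0.1\abs E$ by Lemma~\ref{lem_odd}(a). A positive value
of $E$ would make it unbounded forward in time, and a negative value would make
it unbounded backward in time. So $E\equiv0$, and then $v\equiv0$. This proves
the second claim.

By \eqref{eq_W}, the maximal invariant set in the cuboid of
Lemma~\ref{lem_cuboid} is therefore $\A_\mu$. Property (P1) follows from
Corollary~\ref{cor_origin}. It remains to show that $q_\pm$ are hyperbolic.

The linearization at $q_\pm$ does not mix odd and even modes. On the odd modes
it is the equation of Lemma~\ref{lem_odd} with $w=q_\pm$. On the even modes it
is the rescaled linearization from Lemma~\ref{lem_sink}, for the parameter
$4\mu$. Let $\beta$ be the form from that lemma. For $h=y+z+U(2\,\cdot)$ put
\[
\Q(h)=\norm y^2-\norm z^2-\beta(U).
\]
Since $\norm{U(2\,\cdot)}=\norm U$, this is an admissible cone form with one
unstable direction. By Lemma~\ref{lem_odd}(a) and Lemma~\ref{lem_sink} it
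satisfies the hypothesis of Lemma~\ref{lem_hyp}.
\end{proof}

\appendix
\section{Standard facts on parabolic equations and the degree}\label{app}

The operator $-L$ is sectorial in the odd Sobolev space $X=H^{-2}$, with
$X^{1/2}=H$. The map $u\mapsto(u^2)_x$ is a continuous quadratic map from $H$
to $X$. So the theory of \cite{Hen} applies, and solutions exist for all
$t\ge0$ by \eqref{eq_energy}.

\begin{itemize}
\item[(A1)] \emph{Well-posedness} (\cite[Chapter~3]{Hen},
\cite[Chapter~III]{Tem}). Equation \eqref{eq_ks} generates a continuous
semiflow of injective maps on $H$. Solutions are smooth for $t>0$, and a
solution starting in $H^1$ is continuous in $H^1$. For $t>0$ the map
$\varphi_\mu(t,\cdot)$ sends bounded sets of $H$ to bounded sets of $H^1$. In
particular bounded orbits are precompact.

\item[(A2)] \emph{Invariance principle} (\cite[Section~4.3]{Hen},
\cite[Section~3.8]{Hal}). Suppose that a continuous function on $H$ is
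nonincreasing along solutions, and is constant along a full solution only if
that solution is a fixed point. Suppose also that there are finitely many fixed
points. Then a solution bounded for $t\ge0$ converges to a fixed point as
$t\to\infty$. A bounded full solution also converges to a fixed point as
$t\to-\infty$.

\item[(A3)] \emph{Unstable manifold theorem} (\cite[Theorem~5.2.1]{Hen}). If
$\lambda_1>0$ and $\lambda_k<0$ for $k\ge2$, then the local unstable manifold
of $0$ is an arc tangent to $e_1$. Thus, up to time translation, exactly two
nonzero solutions tend to $0$ as $t\to-\infty$. Along them $u/\norm u$ tends to
$e_1$ and to $-e_1$, respectively.

\item[(A4)] \emph{Leray--Schauder degree} (\cite[Chapter~2]{Dei}). The degree
of $I-K$ on a ball is constant along compact homotopies with no fixed points on
the boundary. Suppose that $0$ is the only fixed point of a compact $C^1$ map
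$K$ in a closed ball about $0$, and that $1$ is not an eigenvalue of $DK(0)$.
Then the degree is $(-1)^m$, where $m$ is the number of eigenvalues of $DK(0)$
in $(1,\infty)$, counted with algebraic multiplicity.
\end{itemize}

\end{document}
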